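\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Kas}{Kas's Theorem}
\newtheorem*{BirHil}{Birman--Hilden Theorem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cp}{\mathbb CP^2}
\newcommand{\cpb}{\overline{\mathbb CP^2}}
\newcommand{\sx}{S^2\times S^2}
\newcommand{\snx}{S^2\widetilde{\times}S^2}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Hyperelliptic Lefschetz fibrations and the two involutions of a node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fuller and of Siebert and Tian that
a hyperelliptic Lefschetz fibration over $S^2$, blown up once for each
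separating vanishing cycle, is a 2-fold cover of a rational surface branched
over an embedded surface. The hyperelliptic involution extends across a node
$zw=0$ as $(w,z)$ or as $(-z,-w)$, and the base of the cover can be read off
from these two formulas.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

The work of Donaldson \cite{d} and Gompf \cite{gs} allows symplectic
4-manifolds to be studied through Lefschetz fibrations, and hence through
products of Dehn twists. When the twists commute with a hyperelliptic
involution, each regular fiber is a double cover of the sphere in a way that
is well defined up to isotopy. Fuller \cite{f} showed that these covers can
be assembled into a cover of 4-manifolds.

\begin{ThmA}
Suppose that the relatively minimal hyperelliptic Lefschetz fibration
$M\to S^2$ has no separating vanishing cycles, and is not a nontrivial torus
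bundle. Then there is a 2-fold cover $M\to\sx$ or $M\to\snx$ whose branch
set is an embedded surface.
\end{ThmA}

\begin{ThmB}
Suppose that the relatively minimal hyperelliptic Lefschetz fibration
$M\to S^2$ has $\sigma\geq1$ separating vanishing cycles. Then there is a
2-fold cover
$$M\#\sigma\cpb\to\cp\#(2\sigma+1)\cpb$$
whose branch set is an embedded surface, and $M\#\sigma\cpb$ carries a
Lefschetz fibration with relative minimalization $M\to S^2$.
\end{ThmB}

The exclusion of nontrivial torus bundles is tacit in \cite{f}. It is
necessary; see Section~3. In genus 2 the hyperelliptic involution is central
in the mapping class group, which gives the following.

\begin{Cor}
Every relatively minimal genus 2 Lefschetz fibration over $S^2$ satisfies the
conclusion of Theorem A or of Theorem B.
\end{Cor}

Fuller's proof builds the cover one handle at a time. It uses Montesinos's
ribbon surfaces for nonseparating cycles, and the Akbulut--Kirby algorithm
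and Kirby calculus for separating ones. Siebert and Tian \cite{st} proved the
theorems independently. They lift the monodromy to the spherical braid group,
construct a singular branch surface, and resolve it. They must then show that
its homology class is even, which takes a discriminant calculation and
presentations of the groups involved. Smith \cite{s} treated genus 2. Closest
to our approach is that of Hayano and Sato \cite{hs}, who work with broken
fibrations of genus at least 3. They obtain the cover from an involution of
$M$, which they construct over a handle decomposition.

We follow Hayano and Sato in constructing the involution first. The
simplification comes from doing so \emph{holomorphically} near the singular
fibers, with one model for both kinds of vanishing cycle. Near a symmetric
curve the hyperelliptic involution is $a\mapsto1/a$ or $a\mapsto-a$. On the
curve $zw=1$ in $\C^2$, these maps are the restrictions of
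$$(z,w)\mapsto(w,z)\qquad\text{and}\qquad(z,w)\mapsto(-z,-w).$$
In the first case $zw$ is a coordinate on the quotient, so the critical point
disappears. In the second case, after a blow-up, the quotient fiber is a
chain of three spheres whose ends can be blown down. The branch surface is
just the image of the fixed set, so it never has to be constructed, resolved,
or shown to be even. No handles, link diagrams or braids are needed. Apart
from textbook facts, the argument uses two classical theorems, of Kas and of
Birman and Hilden, both of which are also used in \cite{f} and \cite{st}.
As in those papers, genus 1 is covered by Moishezon's classification.

The local ingredients are not new. The model is the classical plumbing of a
node, and its two involutions are familiar from stable hyperelliptic curves
\cite{ch}. The use of geodesics in Lemma~\ref{collar} and the chain of three
spheres both appear in \cite{st}. The blow-down of the two ends of the chain
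appears, in reverse, in Auroux's genus 2 examples \cite{a}.

Section~1 collects the background and Section~2 constructs the cover.
Theorems A and B are proved in Sections~3 and 4, and Section~5 describes the
branch set in an example.

\section{Lefschetz Fibrations}

A \emph{Lefschetz fibration} is a smooth map $f$ from a compact oriented
4-manifold to $S^2$ or $D^2$, with closed connected fibers, which has the
form $f(z,w)=zw$ in orientation-preserving complex charts at each critical
point. As usual, the critical points lie in distinct interior fibers. The
\emph{genus} $h$ is that of a regular fiber $\Sigma$. The fibration is
\emph{relatively minimal} if no fiber contains a sphere of square $-1$.
Blowing down such spheres gives the \emph{relative minimalization}.

A system of arcs from a regular value to the critical values determines
vanishing cycles $\gamma_1,\dots,\gamma_\mu\subset\Sigma$. In the local model,
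the vanishing cycle in the fiber $zw=1$ is the circle $|z|=|w|=1$. The
monodromy about the $i$th critical value is the right-handed Dehn twist
$D_{\gamma_i}$, and over $S^2$ the composite
$D_{\gamma_\mu}\circ\dots\circ D_{\gamma_1}$ is isotopic to the identity. In
a relatively minimal fibration no $\gamma_i$ bounds a disk. See
\cite[Chapter 8]{gs} for these facts.

\begin{Kas}[\cite{k}; see also \cite{ma}]
Two Lefschetz fibrations over $S^2$ of genus $h\geq2$ which have the same
sequence of vanishing cycles, up to isotopy, are related by
orientation-preserving diffeomorphisms of their total spaces and bases.
\end{Kas}

{\bf Hyperelliptic Lefschetz fibrations.}
Take $\Sigma$ to be a Riemann surface with a holomorphic involution $\iota$
such that $\Sigma/\iota\cong S^2$. Then $\iota$ has $2h+2$ fixed points. A
fibration is \emph{hyperelliptic} if its fiber can be identified with
$\Sigma$ so that every $D_{\gamma_i}$ commutes with $\iota$ up to isotopy. A
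diffeomorphism of $\Sigma$ is \emph{symmetric} if it commutes with $\iota$
exactly. Until the end of Section~2 we assume $h\geq2$.

\begin{BirHil}[\cite{bh}; stated in this smooth form in {\cite[\S2.3]{hs}}]
A symmetric diffeomorphism of $\Sigma$ which is isotopic to the identity is
isotopic to the identity through symmetric diffeomorphisms.
\end{BirHil}

\begin{Lem}\label{collar}
Let $\gamma\subset\Sigma$ be an essential simple closed curve such that
$D_\gamma$ commutes with $\iota$ up to isotopy. After an isotopy, $\gamma$ is
the unit circle in an $\iota$-invariant holomorphic annulus
$\{1/r<|a|<r\}\subset\Sigma$, on which
\begin{itemize}
\item[(a)] $\iota(a)=1/a$ if $\gamma$ is nonseparating;
\item[(b)] $\iota(a)=-a$ if $\gamma$ is separating.
\end{itemize}
\end{Lem}

\begin{proof}
As mapping classes, $D_{\iota(\gamma)}=\iota D_\gamma\iota^{-1}=D_\gamma$, so
$\iota(\gamma)$ is isotopic to $\gamma$ \cite[\S3.3]{fm}. Since $\iota$ is an
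isometry of the hyperbolic metric, it preserves the geodesic isotopic to
$\gamma$, and also a thin collar of it. Uniformize the collar as
$\{1/r<|a|<r\}$. Its automorphisms are $a\mapsto e^{i\theta}a^{\pm1}$, so
after rotating the coordinate we have $\iota(a)=1/a$ or $\iota(a)=-a$. Move
$\gamma$ to the unit circle.

If $\iota(a)=1/a$, then $\iota$ exchanges the sides of $\gamma$. Were
$\gamma$ separating, $a=\pm1$ would be the only fixed points of $\iota$,
which is false. If $\iota(a)=-a$, then $\gamma$ is the full preimage of a
simple closed curve in $\Sigma/\iota\cong S^2$, so it separates.
\end{proof}

\section{Branched Covers}

{\bf A model fibration.}
Let $\gamma$ be as in Lemma~\ref{collar}, let $D^2=\{t\in\C:|t|\leq1\}$, and
put
$$Q=\{(z,w)\in\C^2:\ |z|<r,\ |w|<r,\ |zw|\leq1\}.$$
Form $N_\gamma=\bigl((\Sigma-\gamma)\times D^2\bigr)\cup Q$ by identifying
\begin{equation}\tag{$*$}
(a,t)\sim
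\begin{cases}
(a,\ t/a)&\text{if }1<|a|<r,\\
(ta,\ 1/a)&\text{if }1/r<|a|<1.
\end{cases}
\end{equation}
This matches the two halves of the annulus, times $D^2$, biholomorphically
with the disjoint subsets $\{|z|>1\}$ and $\{|w|>1\}$ of $Q$. The result is a
compact complex surface with boundary, on which $t$ and $zw$ combine to give
a holomorphic map $N_\gamma\to D^2$. The only critical point is $0\in Q$. The
fiber over $1$ is $\Sigma$, with the annulus embedded in $Q$ by
$a\mapsto(a,1/a)$. Thus $N_\gamma\to D^2$ is a Lefschetz fibration with
vanishing cycle $\gamma$.

Define $\tau=\iota\times\id$ on $(\Sigma-\gamma)\times D^2$, and on $Q$ set
$$\tau(z,w)=(w,z)\ \text{ in case (a)},\qquad
\tau(z,w)=(-z,-w)\ \text{ in case (b)}.$$
These definitions agree under $(*)$: replacing $a$ by $1/a$ exchanges the two
coordinates on the right, and replacing $a$ by $-a$ negates them. So $\tau$
is a holomorphic involution of $N_\gamma$. It preserves each fiber and equals
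$\iota$ on the fiber over $1$.

\begin{Prop}\label{inv}
Let $f:M\to S^2$ be a relatively minimal hyperelliptic Lefschetz fibration of
genus $h\geq2$. Then $M$ has a smooth involution $\tau$ with
$f\circ\tau=f$, conjugate to $\iota$ on each regular fiber, such that over a
disk about the $i$th critical value $(M,f,\tau)$ is the model $N_{\gamma_i}$.
\end{Prop}

\begin{proof}
By Kas's theorem it is enough to construct one fibration with vanishing
cycles $\gamma_1,\dots,\gamma_\mu$ that has such an involution. If $\mu=0$,
take $\Sigma\times S^2$.

Otherwise, give $\partial N_{\gamma_i}$ a $\tau$-invariant metric. Transport
orthogonal to the fibers identifies $\partial N_{\gamma_i}$ equivariantly
with the mapping torus of a symmetric diffeomorphism $\phi_i$ representing
$D_{\gamma_i}$. The composite $\psi=\phi_\mu\circ\dots\circ\phi_1$ is
isotopic to the identity. By the Birman--Hilden theorem, $\phi_\mu$ is
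therefore isotopic to $\psi^{-1}\circ\phi_\mu$ through symmetric
diffeomorphisms. Such an isotopy identifies the two mapping tori
equivariantly, by a bundle map which is the identity on the base fiber. So we
may assume that
$$\phi_\mu\circ\dots\circ\phi_1=\id.$$

There is now a flat $\Sigma$-bundle over the sphere with $\mu$ holes whose
holonomy around the $i$th hole is $\phi_i$. Since the $\phi_i$ are symmetric,
$\iota$ acts on this bundle. Glue $N_{\gamma_i}$ to its $i$th boundary
component, using invariant collars that cover collars in the base. The result
has the required vanishing cycles and involution.
\end{proof}

{\bf The quotient.}
Let $M'\cong M\#\sigma\cpb$ be the blow-up of $M$ at the $\sigma\geq0$
critical points of type (b). Near these points $\tau=-\id$, so $\tau$ lifts to
$M'$ and fixes the exceptional spheres pointwise. Put $X=M'/\tau$, and let
$q:X\to S^2$ be the map induced by $f$. The next lemma is the usual smoothing
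of a quotient along a fixed set of codimension two, carried out so that $q$
is smooth.

\begin{Lem}\label{quot}
The space $X$ is a smooth oriented 4-manifold, and $M'\to X$ is a 2-fold
cover branched over an embedded surface. Over the regular values of $f$, the
map $q$ is a submersion with fiber $S^2$. Near the remaining fibers, $X$ is
the holomorphic quotient of $M'$.
\end{Lem}

\begin{proof}
Let $U\subset S^2$ be the union of the interiors of the disks in
Proposition~\ref{inv}. Over $U$, the involution is holomorphic and its fixed
set is a smooth curve. The quotient is then a complex surface, and along the
curve the quotient map has the form $(\xi,\eta)\mapsto(\xi,\eta^2)$.

At a fixed point $p$ in a regular fiber, $d\tau$ is $-1$ on the tangent plane
$\nu_p$ of the fiber and $+1$ on $T_pM'/\nu_p$. So these fixed points form a
surface transverse to the fibers. Shrink $U$ slightly, and make $\nu$ a
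complex line bundle, extending the given structure over $U$. Choose, smoothly
in $p$, a $\nu_p$-valued coordinate $\zeta$ on the fiber near $p$ such that
$\zeta\circ\tau=-\zeta$, $d\zeta_p=\id$, and $\zeta$ is holomorphic when $p$
lies over $U$. Locally in $p$ one can take the odd part of any coordinate
with the last two properties. The conditions are convex, so a partition of
unity gives a global choice.

With $t$ a coordinate on the base and $\nu$ locally trivialized, $(t,\zeta)$
is a chart on $M'$. Take $(t,\zeta^2)$ as a chart on $X$; in it $q=t$. Over
$U$ these charts are compatible with the holomorphic charts $(t,\eta^2)$,
because $\zeta$ is odd and holomorphic in $\eta$, so that
$\zeta=\eta\,v(t,\eta^2)$ with $v$ smooth and nonzero. Off the fixed set the
quotient map is an ordinary covering. Finally, $\tau$ preserves orientation
and $\Sigma/\iota\cong S^2$.
\end{proof}

It remains to identify $X$.

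\section{Nonseparating Vanishing Cycles}

\begin{Lem}\label{nonsep}
The map $q$ is a submersion along each fiber that comes from a nonseparating
vanishing cycle.
\end{Lem}

\begin{proof}
On $((\Sigma-\gamma)/\iota)\times D^2$ the map $q$ is the projection. On the
quotient of $Q$ by $(z,w)\mapsto(w,z)$, the symmetric functions $z+w$ and
$zw$ are coordinates, and $q$ is the second of them.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $h\geq2$. Here $M'=M$, and $q$ is a submersion everywhere by
Lemmas~\ref{quot} and \ref{nonsep}. By Ehresmann's theorem $X$ is an
$S^2$-bundle over $S^2$, hence $\sx$ or $\snx$.

The cases $h\leq1$ are classical. If $h=0$, then $M$ is a sphere bundle
$\mathbb P(\mathcal O\oplus\mathcal O(k))$, and squaring in the fibers makes
it a double cover of $\mathbb P(\mathcal O\oplus\mathcal O(2k))$, branched
over two sections. If $h=1$ and $\mu=0$, then $M=T^2\times S^2$ by
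hypothesis, and we divide by $\iota\times\id$. If $h=1$ and $\mu>0$,
Moishezon's classification \cite{ms} says that $\mu=12n$ and that $n$
determines the fibration. So $M$ is the double cover of
$\C P^1\times\C P^1$ branched over a generic curve of bidegree $(4,2n)$,
which is such a fibration.
\end{proof}

\begin{Rem}
A nontrivial torus bundle over $S^2$, such as $S^1\times S^3$, has $b_2=0$. A
map of nonzero degree is injective on rational cohomology, so such a manifold
is not a branched cover of $\sx$ or $\snx$.
\end{Rem}

\section{Separating Vanishing Cycles}

\begin{Lem}\label{sep}
Each fiber of $q$ that comes from a separating vanishing cycle contains two
disjoint holomorphic spheres of square $-1$. After they are blown down, $q$
is a submersion along that fiber.
\end{Lem}

\begin{proof}
Outside $Q$ the map $q$ is again a projection. The blow-up of $Q$ is covered
by the chart $(z,u)$, where $w=zu$, and a second chart with $z$ and $w$
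interchanged. In the first, $\tau(z,u)=(-z,u)$. Thus $(x,u)=(z^2,u)$ is a
chart on $X$, and
$$q=zw=xu.$$
The same holds in the second chart. Hence the fiber of $q$ is a chain
$C_1+E+C_2$, with transverse intersections and all multiplicities one. Here
$E$ is the image of the exceptional sphere. Each $C_j$ is a sphere, since it
is one of the two disks of $(\Sigma-\gamma)/\iota$, capped off by the disk
$\{u=0,\ |x|\leq1\}$ in one of the charts.

A component of a fiber has intersection number zero with the whole fiber, so
$0=C_j\cdot(C_1+E+C_2)=C_j^2+1$. A holomorphic sphere of square $-1$ in a
complex surface is the exceptional curve of the blow-up of a smooth point
\cite[III.4]{bpv}, so we may blow down $C_1$ and $C_2$. Then $q$ descends to
a holomorphic function which vanishes to first order on the image of $E$, and
nowhere else. This image is smooth, because $E$ meets each $C_j$ once and
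transversely. Therefore $dq\neq0$ along it.
\end{proof}

\begin{proof}[Proof of Theorem B]
The fiber contains an essential separating curve, so $h\geq2$. By
Lemma~\ref{quot}, $M'\cong M\#\sigma\cpb$ is a 2-fold cover of $X$ branched
over an embedded surface. By Lemmas~\ref{nonsep} and \ref{sep}, blowing down
$2\sigma$ spheres in $X$ turns $q$ into a submersion with fiber $S^2$. Thus
$X\cong Z\#2\sigma\cpb$, where $Z$ is $\sx$ or $\snx$. In either case
$Z\#\cpb\cong\cp\#2\cpb$, so $X\cong\cp\#(2\sigma+1)\cpb$.

The manifold $M\#\sigma\cpb$ is also obtained by blowing up $M$ at points in
$\sigma$ distinct regular fibers. This gives it a Lefschetz fibration whose
relative minimalization is $M\to S^2$.
\end{proof}

\section{An Example}

The branch set is a copy of the fixed set of $\tau$ in $M'$, so it can be
read from the models. It consists of the $\sigma$ spheres $E$, each of square
$-2$, and a surface $R$ which $q$ maps to $S^2$ with degree $2h+2$. On the
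diagonal $z=w$ we have $f=z^2$, so $R\to S^2$ has one simple branch point for
each nonseparating vanishing cycle. It has no others, and hence
$\chi(R)=4h+4-(\mu-\sigma)$.

Matsumoto's genus 2 fibration on $(T^2\times S^2)\#4\cpb$ has $\mu=8$ and
$\sigma=2$ \cite{ma}. Theorem B gives a 2-fold cover
$$(T^2\times S^2)\#6\cpb\to\cp\#5\cpb,$$
branched over two spheres and a surface with $\chi(R)=6$. As a check, such a
cover has Euler characteristic $2\cdot8-(2+2+6)=6$, which is that of the
left-hand side.

\end{document}
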